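# Verification of Hypergraph States with Constant Overhead

Claude

*Autonomous unpublished manuscript*

**Abstract.** The cover protocol of Zhu and Hayashi verifies an $n$-qubit hypergraph state with about $\chi_f\,\epsilon^{-1}\ln\delta^{-1}$ tests, where $\chi_f$ is the fractional chromatic number. This overhead equals $n$ for almost all hypergraphs of order three or more. We reduce it to 20. Take any hypergraph, of any order, and toggle each ordinary edge with probability one half. Except with exponentially small probability, the resulting state can be verified with $\lceil20\epsilon^{-1}\ln\delta^{-1}\rceil$ tests, each measuring all qubits but one in Pauli bases. This covers the random IQP states proposed for quantum supremacy and extends to the adversarial scenario. The classical processing is exponential, but it can be traded against the number of tests, and a logarithmic gain survives in polynomial time. For random uniform hypergraphs we obtain overhead $O(\sqrt{\log n})$ at every edge probability up to one half, and $O(1)$ once the degree exceeds $\ln^2n$.

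## I. Introduction

Hypergraph states [1] extend graph states by allowing controlled-$Z$ gates on any number of qubits. They are resources for measurement-based quantum computation [2], and random hypergraph states of order three underlie the IQP sampling problem of Bremner, Montanaro, and Shepherd [3]. Anyone who uses such a state needs to verify it, preferably by measuring one qubit at a time.

Zhu and Hayashi [4] showed that $\lceil\chi_f\,\epsilon^{-1}\ln\delta^{-1}\rceil$ Pauli tests suffice, where $\epsilon$ is the infidelity and $\delta$ the significance level. The overhead $\chi_f$ is small for lattices, but it is $n$ for a typical hypergraph. Later general-purpose protocols [5, 6] also have linear overhead on these states. Constant overhead is known for stabilizer states [7, 8] and, since 2026, for Haar-random states [9–11]. Neither result applies to a typical hypergraph state of order three. To our knowledge, the best bound proved for such a state with single-qubit measurements has remained $O(n)$.

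Here we prove constant overhead for these states. We need randomness only in the ordinary edges, and all other hyperedges may be chosen by an adversary. The table lists our results. Classical costs omit factors polynomial in the size of the hypergraph, and $\Lambda$ is a degree parameter defined in Sec. IV D.

| Target | Cover protocol [4] | This work | Classical cost per test |
|---|---|---|---|
| Any hypergraph plus a random graph | $\Omega(n/\log n)$, typically $n$ | $20$ | $2^n$ |
| Same, for $300\log_2n\le t\le n$ | same | $800\,n/t$ | $2^t$ |
| Random $k$-uniform, degree $D\ge\ln^2n$ | $\Omega(\min\{D,n\}/\log n)$ | $O(1)$ | $2^n$ |
| Random $k$-uniform, edge probability $\le1/2$ | up to $n$ | $O(\sqrt{\log n})$ | $2^n$ |
| Every hypergraph | up to $n$ | $O(1+\sqrt\Lambda)$ | polynomial |

The constant overhead has a price. Our main protocol uses one adaptive non-Pauli measurement and exponentially many potential settings, and its guarantee holds for almost all targets rather than for all of them.

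Sections II and III review state verification and hypergraph states. Section IV presents the protocols. Sections V–VII treat the adversarial scenario, entanglement certification, and weighted hypergraph states, and Sec. VIII concludes. Technical proofs and a comparison with previous works are in the appendices.

## II. Verification of pure states

Let $P$ be the projector onto the target state. A strategy is a random choice among two-outcome tests, all of which the target passes with certainty. We describe it by its rejection operator $R$, so that a state $\rho$ fails with probability $\operatorname{tr}(R\rho)$. Thus $0\le R\le1$ and $RP=0$. The *spectral gap* $\nu$ is the largest number with $R\ge\nu(1-P)$, and $1/\nu$ is the *overhead*.

With

$$N=\lceil\nu^{-1}\epsilon^{-1}\ln\delta^{-1}\rceil\tag{1}$$

tests, independent states of average infidelity at least $\epsilon$ all pass with probability at most $\delta$ [7, 12]. Entangling measurements achieve $\nu=1$. The failure probability also brackets the infidelity:

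$$\nu\,[1-\operatorname{tr}(P\rho)]\le\operatorname{tr}(R\rho)\le1-\operatorname{tr}(P\rho).\tag{2}$$

## III. Hypergraphs and hypergraph states

A hypergraph $G=(V,E)$ on $V=\{1,\dots,n\}$ defines a polynomial and a state,

$$f_G(x)=\sum_{e\in E}\prod_{j\in e}x_j \bmod 2,\qquad |G\rangle=U|+\rangle^{\otimes n},\qquad U=\sum_x(-1)^{f_G(x)}|x\rangle\langle x|.$$

Its order is the size of its largest hyperedge. We write $H\triangle\Gamma$ for the symmetric difference of two hypergraphs, so $f_{H\triangle\Gamma}=f_H+f_\Gamma$.

The stabilizer generators are $K_j=UX_jU^\dagger$. The states $|G_s\rangle=Z^s|G\rangle$, $s\in\{0,1\}^n$, form an orthonormal basis with $K_j|G_s\rangle=(-1)^{s_j}|G_s\rangle$. We call $s$ the *syndrome* and $|s|$ its weight. Let $\Pi_w$ project onto the syndromes with $1\le|s|\le w$, and let $d_w$ be its rank.

Suppose the qubits outside a set $T$ are measured in the $Z$ basis with outcome $z$. The target collapses to a hypergraph state $|G^z\rangle$ on $T$, obtained by substituting $z$ into $f_G$. Conjugation by $U$ shows that

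$$P_T:=\sum_z|z\rangle\langle z|\otimes|G^z\rangle\langle G^z|=\prod_{j\in T}\frac{1+K_j}{2}.\tag{3}$$

The cover protocol measures $P_T$ for sets $T$ in which no two vertices share a hyperedge. Its best gap is $1/\chi_f(G)$, which is at most $\alpha(G)/n$, where $\alpha(G)$ is the size of the largest such set [4].

The entries for this protocol in the table follow from union bounds on $\alpha(G)$. In particular, in a uniformly random hypergraph of order at most $k$, with $k\ge3$, two given vertices share no hyperedge with probability at most $2^{1-n}$. Hence $\chi_f=n$ for almost all of these hypergraphs.

## IV. Efficient verification of hypergraph states

### A. Construction of tests

*Generator test.* Choose $j$ uniformly. Measure $X$ on qubit $j$ and $Z$ on the others, which determines $K_j$, and reject if $K_j=-1$. This is the simplest cover protocol. Its rejection operator is

$$R_{\rm gen}=\sum_s\frac{|s|}{n}|G_s\rangle\langle G_s|\ \ge\ \frac wn\,(1-P-\Pi_w).\tag{4}$$

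*Probe test.* Measure each of the qubits $1,\dots,n-1$ in the $X$ or $Y$ basis, chosen independently and uniformly. Label the result by $\theta\in\mathbb Z_4^{n-1}$, with

$$|\theta\rangle=\bigotimes_{j<n}\frac{|0\rangle+i^{\theta_j}|1\rangle}{\sqrt2}.$$

The target would leave qubit $n$, the probe, in the unnormalized state

$$u_\theta=2^{(n-1)/2}\langle\theta|G\rangle\in\mathbb C^2.$$

Compute $u_\theta$ and measure the projector $Q_\theta$ onto its orthogonal complement, with $Q_\theta=1$ if $u_\theta=0$. Reject if $Q_\theta$ is obtained. The rejection operator is

$$R_{\rm pr}=\sum_\theta E_\theta,\qquad E_\theta=2^{-(n-1)}|\theta\rangle\langle\theta|\otimes Q_\theta.\tag{5}$$

Tests of this kind were introduced by Huang, Preskill, and Soleimanifar [5]. Du et al. [11] randomized the bases, and Coladangelo et al. [9, 10] mixed a $Z$-basis test with a test in a complementary basis.

The generator test is poor only on syndromes of low weight. Our main technical result is that the probe test detects all superpositions of these syndromes.

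**Lemma 1.** For every $G$ and $w$ there is a number $\eta_w(G)\ge0$, defined in Eq. (A5), such that

$$R_{\rm pr}\ge\tfrac13\Pi_w-\eta_w(1-P).\tag{6}$$

Let $G=H\triangle\Gamma$, where $H$ is any fixed hypergraph.

(a) If $\Gamma$ is a uniformly random graph, then $\mathbb E\,\eta_w^2\le729\,d_w(3/4)^n$.

(b) Fix $k\ge2$. Let $\Gamma$ contain each $k$-subset independently with probability $p\le1/2$, and put $D=p\binom{n-1}{k-1}$. There are constants $c_k,C_k>0$ such that, for $D\ge C_k\ln n$ and large $n$, we have $\mathbb E\,\eta_w^2\le d_w\,e^{-c_k\min\{D,n\}}$.

The proof is in Appendices A and B. The main obstacle is that $Q_\theta$ involves division by $\|u_\theta\|^2$. We remove the division by completing a square. The remaining operators are polynomials in the amplitudes, and their fluctuations reduce to a count over self-dual codes of length at most 10. This count does not depend on $H$.

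### B. The probe protocol

The *probe protocol* performs the probe test with probability $1/6$ and the generator test with probability $5/6$.

**Theorem 1.** Let $H$ be any hypergraph on $n$ vertices and $\Gamma$ a uniformly random graph. With probability at least $1-10^6\,2^{-n/17}$, the probe protocol for $|H\triangle\Gamma\rangle$ has spectral gap at least $1/20$.

*Proof.* Take $w=n/15$, and let $h_2$ be the binary entropy. Then $d_w\le2^{nh_2(1/15)}$, with $h_2(1/15)<0.354$. Since $\log_2(4/3)>0.415$, Lemma 1(a) gives $\mathbb E\,\eta_w^2\le729\cdot2^{-n/17}$. By Markov's inequality, $\eta_w\le1/30$ except with probability at most $900\cdot729\cdot2^{-n/17}<10^6\,2^{-n/17}$. In that case Eqs. (4) and (6) give

$$\tfrac16R_{\rm pr}+\tfrac56R_{\rm gen}\ge\Big(\frac1{18}-\frac{\eta_w}{6}\Big)(1-P)\ge\frac1{20}(1-P).\qquad\blacksquare$$

In a uniformly random hypergraph of order at most $k$, the ordinary edges form a uniformly random graph independent of the other hyperedges. So for every $2\le k\le n$, all but a fraction $10^6\,2^{-n/17}$ of these states can be verified with

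$$N=\lceil20\,\epsilon^{-1}\ln\delta^{-1}\rceil$$

tests. This is within a factor of about 20 of the best entangling strategy. The constants are not optimized. The bound on the exceptional fraction is nontrivial for $n\ge339$ and is about $2\times10^{-12}$ at $n=1000$.

The adaptive measurement can be removed at the cost of worse scaling in $\epsilon$, as in Ref. [5]. Measure the probe in a uniformly random Pauli basis. If the outcome state is $|\xi\rangle$, record $\operatorname{tr}[Q_\theta(3|\xi\rangle\langle\xi|-1)]$. This number lies in $[-1,2]$ and has mean $\operatorname{tr}(R_{\rm pr}\rho)$. By Eq. (2) and Hoeffding's inequality, $O(\epsilon^{-2}\ln\delta^{-1})$ nonadaptive Pauli measurements then distinguish infidelity at most $\epsilon/40$ from infidelity at least $\epsilon$.

### C. Trading tests for classical computation

Computing $u_\theta$ directly takes $2^n$ evaluations of $f_G$. To reduce this cost, cover $V$ by $\lceil n/t\rceil$ blocks of $t$ vertices each. The *block test* picks a block $T$ uniformly, measures all other qubits in the $Z$ basis, and applies the probe protocol to $|G^z\rangle$. It needs at most $2^t$ evaluations.

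**Theorem 2.** Let $H$ and $\Gamma$ be as in Theorem 1, and let $t$ be an integer with $300\log_2n\le t\le n$. With probability at least $1-10^6\,n\,2^{-t/34}$, the equal mixture of the block test and the generator test has spectral gap at least $t/(800n)$.

The proof is in Appendix C. For hypergraphs of bounded order, $t=\lceil300\log_2n\rceil$ gives overhead $O(n/\log n)$ with polynomial classical processing, although the polynomial has large degree.

### D. Sparse hypergraphs

Let $\Lambda(G)$ be the maximum, over vertices $i$, of the number of pairs $\{j,l\}$ such that $i,j,l$ are distinct and lie in a common hyperedge. Ordinary edges do not contribute to $\Lambda$. Put $b=\max\{1,\lceil\sqrt{2\Lambda}\,\rceil\}$.

*Graph test.* Mark each vertex independently with probability $1/b$. Let $T$ consist of the marked vertices that lie in no hyperedge together with two other marked vertices. Measure the qubits outside $T$ in the $Z$ basis. No hyperedge has three vertices in $T$, so $|G^z\rangle$ is a graph state up to local $Z$ gates. Following Ref. [7], measure a uniformly random element of its stabilizer group and reject on outcome $-1$.

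This test uses two rounds of Pauli measurements and polynomial classical processing.

**Theorem 3.** For every hypergraph, the rejection operator $R_{\rm gr}$ of the graph test is diagonal in the syndrome basis. Its eigenvalue at $s\ne0$ is at least

$$\max\Big\{\frac1{4b},\ \frac1{4e}\min\Big(1,\frac{|s|}{b}\Big)\Big\}.$$

In particular, its spectral gap is at least $1/(4b)$.

*Proof.* For fixed $T$, the rejection operator is $(1-P_T)/2$. By Eq. (3), the eigenvalue at $s$ is half the probability that $T$ meets the support of $s$.

Let $S$ be a nonempty subset of this support. For $i\in S$, consider the event that $i$ is the only marked vertex of $S$ and that $i\in T$. These events are disjoint. A union bound over at most $\Lambda$ pairs shows that each has probability at least

$$b^{-1}(1-b^{-1})^{|S|-1}(1-\Lambda b^{-2})\ge\tfrac12b^{-1}(1-b^{-1})^{|S|-1}.$$

Taking $|S|=1$ gives the first bound. Taking $|S|=\min\{|s|,b\}$ gives the second, since $(1-1/b)^{b-1}\ge1/e$. $\blacksquare$

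For example, a Steiner triple system has $\chi_f=n$ and $\Lambda=(n-1)/2$. Its overhead drops from $n$ to $4\lceil\sqrt{n-1}\,\rceil$, whatever ordinary edges are added.

Together, the three tests handle random hypergraphs throughout the sparse and dense regimes.

**Theorem 4.** Fix $k\ge3$. Let $G$ contain each $k$-subset independently with probability $p=p(n)\le1/2$, and put $D=p\binom{n-1}{k-1}$. With probability $1-o(1)$, the equal mixture of the generator, probe, and graph tests has spectral gap $\Omega(1/\sqrt{\ln n})$. If $D\ge\ln^2n$, the gap is $\Omega(1)$. The implied constants depend only on $k$.

*Proof.* By the Chernoff bound, with probability $1-o(1)$ every vertex lies in at most $6(D+\ln n)$ hyperedges. Then $b=O(\sqrt{D+\ln n})$. Enlarge $C_k$ if necessary so that $c_kC_k\ge6$. There are three cases.

If $D<C_k\ln n$, Theorem 3 alone gives gap $\Omega(1/\sqrt{\ln n})$.

If $C_k\ln n\le D<n$, take $w=c_kD/(2\ln n)$. Since $d_w\le n^w$, Lemma 1(b) gives $\mathbb E\,\eta_w^2\le e^{-c_kD/2}\le n^{-3}$. So $\eta_w\le1/n$ with probability $1-o(1)$. Adding Eq. (6) to the bound of Theorem 3 gives gap

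$$\Omega(\min\{1,w/b\})=\Omega(\min\{1,\sqrt D/\ln n\}).$$

If $D\ge n$, take $w=an$ with a constant $0<a<1/2$ satisfying $h_2(a)\ln2\le c_k/2$. Then $\mathbb E\,\eta_w^2\le e^{-c_kn/2}$, and Eqs. (4) and (6) give a constant gap with probability $1-o(1)$. $\blacksquare$

## V. Verification in the adversarial scenario

In the adversarial scenario, the source may entangle all copies. The verifier permutes them at random and tests all but one. We use the following result of Zhu and Hayashi [12]. Suppose the eigenvalues of $1-R$ on the complement of the target lie in $[\lambda_-,\lambda_+]\subset(0,1)$. Then fewer than $h\,\epsilon^{-1}\ln[(1-\epsilon)\delta]^{-1}$ tests suffice, where

$$1/h=\min\{\lambda_-\ln\lambda_-^{-1},\ \lambda_+\ln\lambda_+^{-1}\}.$$

Run the probe protocol with probability $0.98$ and accept without testing otherwise. For the targets of Theorem 1 we may take $\lambda_-=0.02$ and $\lambda_+=0.951$, so

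$$N<21\,\epsilon^{-1}\ln[(1-\epsilon)\delta]^{-1}.$$

The source may know the entire hypergraph.

The random order-3 ensemble of Ref. [3] satisfies the hypothesis of Theorem 1. For the supremacy parameters $\epsilon=\delta=192^{-2}$, Ref. [4] needs about $4\times10^5\,n$ tests. The bound above is below $8.2\times10^6$, independently of $n$. This saves quantum samples only. Because computing $u_\theta$ takes exponential time, it does not give a classically efficient certificate of supremacy.

## VI. Certification of genuine multipartite entanglement

If $G$ is connected and has order $k$, fidelity above $1-2^{1-k}$ with $|G\rangle$ implies genuine multipartite entanglement [13]. By Eq. (1) and Theorem 1, $\lceil80\ln\delta^{-1}\rceil$ tests certify it for almost all order-3 hypergraph states. At $\delta=0.05$ this is 240 tests, compared with about $12n$ for the cover protocol.

## VII. Verification of weighted hypergraph states

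Theorems 1 and 2 remain true if $(-1)^{f_H(x)}$ is replaced by an arbitrary phase $e^{i\varphi(x)}$. The operators $K_j=UX_jU^\dagger$ are defined as before. The generator test now measures qubit $j$ in the equatorial basis determined by the $Z$ outcomes.

The proofs use only two properties of the fixed phases: they have modulus one, and they cancel on the paired tuples of Appendix A. Both hold for any $\varphi$. This extension includes the Ising-type IQP ensemble of Ref. [3], whose distribution is invariant under controlled-$Z$ gates.

## VIII. Summary

For any choice of the other hyperedges, almost every choice of the ordinary edges gives a state that can be verified by single-qubit measurements with overhead at most 20. The overhead stays constant against an adversarial source and for random uniform hypergraphs of degree at least $\ln^2n$.

We have not proved constant overhead for every hypergraph of bounded order, or for random hypergraphs with $1\ll D\ll\ln^2n$. We also do not know whether constant overhead is compatible with polynomial classical processing for random order-3 states.

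## Appendix A: Proof of Eq. (6)

### 1. Removing the normalization

Define $M_r=\sum_\theta\|u_\theta\|^{2(r-1)}E_\theta$ for $r=2,3$. For any Hermitian operator $Y$,

$$0\le\sum_\theta(1-\|u_\theta\|^2Y)E_\theta(1-\|u_\theta\|^2Y)=R_{\rm pr}-YM_2-M_2Y+YM_3Y.$$

With $Y=\frac23\Pi_w$ this reads

$$R_{\rm pr}\ge\tfrac23(\Pi_wM_2+M_2\Pi_w)-\tfrac49\Pi_wM_3\Pi_w.\tag{A1}$$

### 2. Matrix elements

We have $\|u_\theta\|^2Q_\theta=\|u_\theta\|^2-u_\theta u_\theta^\dagger$. For vectors $u,v,v'\in\mathbb C^2$,

$$v^\dagger(\|u\|^2-uu^\dagger)v'=(v\otimes u)^\dagger(1-\mathrm{SWAP})(v'\otimes u),$$

and $\langle b_1b_2|(1-\mathrm{SWAP})|a_1a_2\rangle=(a_1-a_2)(b_1-b_2)$. The components of $u_\theta$ are

$$u_\theta(a)=2^{-n/2}\sum_{\bar x\in\{0,1\}^{n-1}}i^{-\theta\cdot\bar x}(-1)^{f_G(\bar x,a)}.$$

Expanding $M_r$ therefore gives a sum over tuples $(x_1,\dots,x_r;y_1,\dots,y_r)$ of $n$-bit strings. Write $a_l$ and $b_l$ for the last bits of $x_l$ and $y_l$. The probe contributes the coefficient

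$$\omega=(a_1-a_2)(b_1-b_2)\prod_{l=3}^r\delta_{a_lb_l}\in\{0,\pm1\}.$$

Averaging over $\theta$ forces $\sum_lx_l\equiv\sum_ly_l\pmod4$ in the first $n-1$ coordinates. Since $r\le3$, this is equality over the integers. The same equality holds in the last coordinate whenever $\omega\neq0$.

Call a tuple *balanced* if $\sum_lx_l=\sum_ly_l$ in $\mathbb Z^n$. Then

$$\langle y_1|U^\dagger M_rU|x_1\rangle=2^{-(r-1)n}\sum_{\text{balanced}}\omega\,(-1)^{\sum_{l=1}^r[f_G(x_l)+f_G(y_l)]},\tag{A2}$$

where $x_1$ and $y_1$ are held fixed in the sum.

Call a tuple *paired* if $(y_l)$ is a rearrangement of $(x_l)$. Write $U^\dagger M_rU=A_r+F_r$, where $A_r$ collects the paired tuples and $F_r$ the rest. Both operators are Hermitian. The signs cancel on paired tuples, so $A_r$ does not depend on $G$.

### 3. The paired part

Let $\Psi_0=|+\rangle\langle+|^{\otimes n}$ and $\Psi_1=Z_n\Psi_0Z_n$. Put $J_\pm=(\Psi_0\pm\Psi_1)/2$. The matrix element $\langle y_1|J_+|x_1\rangle$ is $2^{-n}$ if $a_1=b_1$ and zero otherwise. The same holds for $J_-$ with $a_1\ne b_1$.

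For $r=2$, the condition $\omega\ne0$ forces $x_1\ne x_2$. The two rearrangements contribute $1/2$ and $-J_-$, so

$$A_2=\tfrac12(1-\Psi_0+\Psi_1).\tag{A3}$$

For $r=3$, the six permutations contribute as follows.

| $(y_1,y_2,y_3)$ | $x_1x_2x_3$ | $x_1x_3x_2$ | $x_2x_1x_3$ | $x_2x_3x_1$ | $x_3x_1x_2$ | $x_3x_2x_1$ |
|---|---|---|---|---|---|---|
| Contribution | $\frac12$ | $\frac14$ | $-J_-$ | $-\frac12J_-$ | $-\frac12J_-$ | $\frac12J_+$ |

Summing over permutations counts a tuple with $\omega\neq0$ twice exactly when $x_3\in\{x_1,x_2\}$. In that case $\{y_1,y_2\}=\{x_1,x_2\}$ and $y_3=x_3$, so the excess is $2^{1-n}A_2\ge0$. Hence

$$A_3\le\tfrac34(1-\Psi_0)+\tfrac54\Psi_1.\tag{A4}$$

The projector $\hat\Pi=U^\dagger\Pi_wU$ is diagonal in the basis $|\hat s\rangle=Z^s|+\rangle^{\otimes n}$ and does not depend on $G$. It annihilates $\Psi_0$ and commutes with $\Psi_1$. By Eqs. (A3) and (A4), the paired parts contribute at least

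$$\hat\Pi\big(\tfrac13+\tfrac19\Psi_1\big)\ge\tfrac13\hat\Pi$$

to the right side of Eq. (A1), after conjugation by $U$. The unpaired parts have operator norm at most

$$\eta_w:=\tfrac43\|F_2\hat\Pi\|+\tfrac49\|F_3\hat\Pi\|.\tag{A5}$$

Thus $R_{\rm pr}\ge\frac13\Pi_w-\eta_w$. Multiplying on both sides by $1-P$ proves Eq. (6).

## Appendix B: Proof of Lemma 1(a) and (b)

Bounding the operator norm by the Hilbert–Schmidt norm gives

$$\|F_r\hat\Pi\|^2\le\sum_{1\le|s|\le w}\|F_r|\hat s\rangle\|^2.\tag{B1}$$

We bound the expectation of each term uniformly in $s$ and $H$. Self-dual codes play a similar role in moment formulas for stabilizer states [14].

### 1. Reduction to counting

By Eq. (A2), $\|F_r|\hat s\rangle\|^2$ is $2^{-(2r-1)n}$ times a sum over two balanced unpaired tuples that share $y_1$. The two phases at $y_1$ cancel.

Arrange the other $m=4r-2$ strings as the rows of a binary $m\times n$ matrix, with columns $v_1,\dots,v_n\in\mathbb F_2^m$. Balance determines $y_1$ from this matrix.

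Each column has one half for each tuple. Call a vector in $\mathbb F_2^m$ *admissible* if one common value of the $y_1$ bit balances both halves. Admissible vectors have even weight. Call a matrix *bad* if all its columns are admissible and its first tuple is unpaired.

Call a $k$-set of columns *odd* if the entrywise product of these columns has odd weight. Let $\mathcal N$ be the number of odd $k$-sets. Averaging over $\Gamma$ gives

$$\mathbb E\,(-1)^{\sum_{\text{rows }z}f_\Gamma(z)}=(1-2p)^{\mathcal N}.$$

Every other factor has modulus at most one. Therefore

$$\mathbb E\,\|F_r|\hat s\rangle\|^2\le2^{-mn/2}\sum_{\text{bad matrices}}(1-2p)^{\mathcal N},\tag{B2}$$

with the convention $0^0=1$.

**Lemma 2.** Let $\mathcal C=\mathcal C^\perp\subset\mathbb F_2^m$ be a self-dual code. If more than three quarters of its elements are admissible, then no bad matrix has all its columns in $\mathcal C$.

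*Proof.* Map $v\in\mathcal C$ linearly to $(\xi,\zeta)\in\mathbb F_2^r\times\mathbb F_2^r$ by taking its first half and inserting a parity bit in the position of $y_1$. Here $\xi$ holds the $x$ entries and $\zeta$ the $y$ entries. The total weight is even, so we may define

$$\Phi(v)=\tfrac12(|\xi|-|\zeta|)\bmod2.$$

Then $\Phi(v+v')=\Phi(v)+\Phi(v')+\xi\cdot\xi'+\zeta\cdot\zeta'$, so $\Phi$ is a polynomial of degree at most two on $\mathcal C$. It vanishes on admissible vectors. A nonzero quadratic function over $\mathbb F_2$ equals one on at least a quarter of all points [15], so $\Phi$ vanishes on all of $\mathcal C$.

Since $r\le3$, it follows that $|\xi|=|\zeta|$ throughout $\mathcal C$. Equivalently,

$$\sum_l(-1)^{\xi_l}=\sum_l(-1)^{\zeta_l}$$

as functions on $\mathcal C$. Characters are linearly independent, so the functionals $\zeta_l$ are a permutation of the functionals $\xi_l$. (This is the argument behind the MacWilliams equivalence theorem.) The same permutation applies to every column, so the first tuple is paired. $\blacksquare$

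### 2. Uniformly random graphs

For $k=2$ and $p=1/2$, only matrices with pairwise orthogonal columns contribute to Eq. (B2). The columns have even weight, so they span a self-orthogonal code. Every self-orthogonal code of even length $m$ lies in a self-dual code, which has $2^{m/2}$ elements. The number of self-dual codes is [15]

$$\sigma_m=\prod_{i=1}^{m/2-1}(2^i+1),\qquad\sigma_6=15,\quad\sigma_{10}=2295.$$

By Lemma 2, each self-dual code contains the columns of at most $(\frac34\,2^{m/2})^n$ bad matrices. Hence

$$\mathbb E\,\|F_r|\hat s\rangle\|^2\le\sigma_m(3/4)^n.$$

Equations (A5) and (B1) and Minkowski's inequality give

$$(\mathbb E\,\eta_w^2)^{1/2}\le\Big(\tfrac43\sqrt{15}+\tfrac49\sqrt{2295}\Big)\sqrt{d_w(3/4)^n}\le27\sqrt{d_w(3/4)^n}.$$

This proves part (a).

### 3. Random $k$-uniform hypergraphs

Fix a small absolute constant $\gamma>0$. Call a vector *frequent* in a matrix if it occurs in at least $\gamma n$ columns. Fewer than $2^m\gamma n$ columns are infrequent. Choose $\kappa=\kappa(k)>0$ so that $p\binom{\lceil\gamma n\rceil}{k-1}\ge\kappa D$ for large $n$.

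Suppose $v$ is frequent and $v_j\cdot v=1$. Then $v_j\ne v$, because $v$ has even weight. Column $j$ together with any $k-1$ columns equal to $v$ forms an odd set. These sets contribute a factor at most $e^{-2\kappa D}$ to $(1-2p)^{\mathcal N}$.

We split Eq. (B2) into three cases, which cover all bad matrices.

(i) *There are fewer than $2^{m/2}$ frequent vectors.* Choose the set of frequent vectors, then the positions and values of the infrequent columns, then the remaining columns. The contribution is at most

$$2^{2^m}(1-2^{-m/2})^n\sum_{l\le2^m\gamma n}\binom nl2^{ml}.$$

This is $e^{-\Omega(n)}$ if $\gamma$ is small enough.

(ii) *Two frequent vectors $v,v'$ are not orthogonal.* The at least $\gamma n$ columns equal to $v'$ give disjoint families of odd sets. The contribution is at most $2^{mn/2}e^{-2\kappa\gamma Dn}$, which is below $e^{-n}$ for large $D$.

(iii) *There are at least $2^{m/2}$ frequent vectors, all mutually orthogonal.* They then form a self-dual code $\mathcal C$, all of whose elements are admissible. By Lemma 2, a bad matrix has $l\ge1$ columns outside $\mathcal C$.

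Since $\mathcal C=\mathcal C^\perp$, each of these columns has inner product one with some frequent vector. The resulting families of odd sets are disjoint, because each set contains exactly one column outside $\mathcal C$. The contribution is at most

$$\sigma_m\sum_{l\ge1}\binom nl\big(2^{m/2}e^{-2\kappa D}\big)^l=\sigma_m\Big[\big(1+2^{m/2}e^{-2\kappa D}\big)^n-1\Big].$$

This is at most $e^{-\kappa D}$ for $D\ge C_k\ln n$ with $C_k$ large enough.

The three contributions add up to $e^{-\Omega(\min\{D,n\})}$. Equations (A5) and (B1) now give part (b).

## Appendix C: Proof of Theorem 2

Let $g=\lceil n/t\rceil\le2n/t$ be the number of blocks. For a block $T$, call an outcome $z$ *exceptional* if the probe protocol for $|G^z\rangle$ has gap below $1/20$. Let $\mu_T$ be the fraction of exceptional outcomes, and let $B_T$ be the diagonal projector onto them.

Fix $z$ and condition on the edges of $\Gamma$ not contained in $T$. Then $G^z$ is a fixed hypergraph plus a uniformly random graph on $T$. Theorem 1 gives $\mathbb E\,\mu_T\le10^6\,2^{-t/17}$. By Markov's inequality and a union bound, all blocks satisfy $\mu_T\le2^{-t/34}$ with the stated probability. Assume that they do.

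Put $w=t/200$. The amplitudes of a vector in the range of $U^\dagger\Pi_wU$ form a function $\phi$ on $\{0,1\}^n$ of Fourier degree at most $w$. Hypercontractivity [16] gives $\|\phi\|_4\le3^{w/2}\|\phi\|_2$ under the uniform measure. The complex case follows from the real case by applying the triangle inequality to $(\operatorname{Re}\phi)^2+(\operatorname{Im}\phi)^2$. By the Cauchy–Schwarz inequality,

$$\|B_T\Pi_w\|\le3^{w/2}\mu_T^{1/4}\le2^{-t/300}\le1/n.$$

The rejection operator for block $T$ is at least $W_T/20$, where $W_T=(1-P_T)(1-B_T)$ is a projector. Since $(1-\Pi_w)W_T(1-\Pi_w)\ge0$ and $P_T$ commutes with $\Pi_w$,

$$W_T\ge\Pi_wW_T+W_T\Pi_w-\Pi_wW_T\Pi_w\ge(1-P_T)\Pi_w-3/n.$$

The support of every nonzero syndrome meets some block, so $\sum_T(1-P_T)\Pi_w\ge\Pi_w$. Averaging over blocks and multiplying on both sides by $1-P$ gives

$$R_{\rm block}\ge\frac{t}{40n}\Pi_w-\frac3{20n}(1-P).$$

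Combining this with Eq. (4) and using $t\ge60$, we obtain

$$\tfrac12(R_{\rm block}+R_{\rm gen})\ge\frac12\Big(\frac t{200n}-\frac3{20n}\Big)(1-P)\ge\frac t{800n}(1-P).\qquad\blacksquare$$

## Appendix D: Comparison with previous works

**Protocols with linear overhead.** On a hypergraph state, the single-qubit test of Ref. [5] is the generator test, with gap $1/n$. Gupta, He, and O'Donnell [6] guarantee gap $1/n$ for every pure state. Li and Zhu [17] give another universal protocol, with numerical evidence of constant cost on Haar-random states. The cover protocol [4] remains preferable when $\chi_f$ is small or when few settings are essential.

**Haar-random states.** The closest earlier works are those of Coladangelo, Li, and Slote [10] and of Du et al. [11]. Both prove a constant gap for Haar-random targets, following a weaker result in Ref. [9]. Cao and Bai [18] determine the optimal tolerance for such targets.

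These theorems concern an ensemble with exponentially many random parameters. They give no information about hypergraph states, which form a set of Haar measure zero, although the argument in Ref. [10] passes through a phase-state case. Reference [10] asks for natural families on which its test succeeds, and Ref. [11] proves constant gap for random graph states.

Our probe protocol combines ingredients of their tests, and we claim novelty for the analysis and its scope. Theorem 1 uses only $\binom n2$ random bits, allows arbitrary hyperedges of all other orders, and has explicit constants. It thus answers the analogous question for our test with efficiently preparable non-stabilizer states. Like the Haar-random results, it requires amplitudes outside the computational basis.

**Graph states and entangling measurements.** Graph states have gap at least $1/2$ under Pauli measurements [7], and the optimum $2/3$ was recently attained [8]. Theorem 3 combines the stabilizer test with the covering idea of Ref. [4]. Park et al. [19] estimate the fidelity of phase states with a size-independent number of samples, but they use an entangling fan-out gate. All measurements in the present work act on single qubits.

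## References

1. R. Qu, J. Wang, Z. Li, and Y. Bao, Phys. Rev. A **87**, 022311 (2013); M. Rossi, M. Huber, D. Bruß, and C. Macchiavello, New J. Phys. **15**, 113022 (2013).
2. J. Miller and A. Miyake, npj Quantum Inf. **2**, 16036 (2016).
3. M. J. Bremner, A. Montanaro, and D. J. Shepherd, Phys. Rev. Lett. **117**, 080501 (2016).
4. H. Zhu and M. Hayashi, *Efficient verification of hypergraph states*, arXiv:1806.05565.
5. H.-Y. Huang, J. Preskill, and M. Soleimanifar, *Certifying almost all quantum states with few single-qubit measurements*, arXiv:2404.07281.
6. M. Gupta, W. He, and R. O'Donnell, *Few single-qubit measurements suffice to certify any quantum state*, arXiv:2506.11355.
7. S. Pallister, N. Linden, and A. Montanaro, Phys. Rev. Lett. **120**, 170502 (2018).
8. *Optimal verification of graph states with minimal measurement settings*, arXiv:2612.17315.
9. A. Coladangelo, J. Li, J. Slote, and E. Wu, *The power of two bases*, arXiv:2602.11616.
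10. A. Coladangelo, J. Li, and J. Slote, *Robust quantum state certification and uncertainty principles for total influence*, arXiv:2607.27184.
11. Z. Du, J. Liu, E. X. Huber, Z.-W. Liu, and X. Ma, *Certifying localizable quantum properties with constant sample complexity*, arXiv:2509.17580 (2026 revision).
12. H. Zhu and M. Hayashi, Phys. Rev. Lett. **123**, 260504 (2019); Phys. Rev. A **100**, 062335 (2019).
13. M. Ghio, D. Malpetti, M. Rossi, D. Bruß, and C. Macchiavello, J. Phys. A **51**, 045302 (2018).
14. D. Gross, S. Nezami, and M. Walter, Commun. Math. Phys. **385**, 1325 (2021).
15. F. J. MacWilliams and N. J. A. Sloane, *The Theory of Error-Correcting Codes* (North-Holland, 1977), Chaps. 13 and 19.
16. R. O'Donnell, *Analysis of Boolean Functions* (Cambridge University Press, 2014), Chap. 9.
17. Y. Li and H. Zhu, *Universal and efficient quantum state verification via Schmidt decomposition and mutually unbiased bases*, arXiv:2506.19809.
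18. Y. Cao and G. Bai, *Sharp transitions of copy complexity in local certification of typical pure states*, arXiv:2611.34742.
19. G. Park, J. Chang, Y. Kim, Y. S. Teo, and H. Jeong, *Sample- and hardware-efficient fidelity estimation by stripping phase-dominated magic*, arXiv:2602.09710.
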